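\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hd}{dh}
\DeclareMathOperator{\wdh}{w.dh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cP}{\mathscr P}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\cL}{\mathscr L}
\newcommand*{\cHom}{\mathop{\mathscr H\!om}\nolimits}
\newcommand*{\dbar}{\bar\partial}
\newcommand*{\lar}{\leftarrow}

\begin{document}
\title[Homological dimensions via a trace]{Homological dimensions\\
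of modules of holomorphic functions\\ via a trace and change of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46M18; secondary 46H25, 46E25, 16E10, 32Q28}

\begin{abstract}
Let $Y$ be a closed complex submanifold of a Stein manifold $X$.
Pirkovskii proved that the Fr\'echet $\cO(X)$-module $\cO(Y)$ has weak
dimension $\codim_X Y$, that its projective dimension is the same when $X$ and
$Y$ are of Liouville type, and that its projective dimension is $\dim X$ when
$X$ is of Liouville type and $Y$ is hyperconvex. We give a short proof of these
three formulas. The last one was originally derived from Van den Bergh duality.
We reduce it to $X=\CC^N$ by a change of rings. There it follows from the fact
that an operator of trace $1$ is not a sum of commutators.
\end{abstract}
\maketitle

\section{Introduction}

The background of this note is a classical formula of commutative algebra.
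The coordinate ring of a smooth closed subvariety of a smooth affine variety,
viewed as a module over the ambient coordinate ring, has projective and flat
dimensions equal to the codimension. One can ask for the same formula in
Topological Homology \cite{Hel}, where the modules are Fr\'echet spaces and
resolutions must split over $\CC$. A.~Yu.~Pirkovskii treated smooth functions
in \cite{Pir_Nova} and holomorphic functions in \cite{Pir}. For a closed
complex submanifold $Y$ of a Stein manifold $X$, both connected, the main
result of \cite{Pir} consists of three formulas:
\begin{align}
\wdh_{\cO(X)}\cO(Y)&=\codim_X Y
&&\text{for all $X$ and $Y$;}\label{A}\\
\hd_{\cO(X)}\cO(Y)&=\codim_X Y
&&\text{for $X$ and $Y$ of Liouville type;}\label{B}\\
\hd_{\cO(X)}\cO(Y)&=\dim X
&&\text{for $X$ of Liouville type, $Y$ hyperconvex.}\label{C}
\end{align}
Here $\wdh$ and $\hd$ denote the weak and the projective homological
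dimensions.

The hard part is \eqref{C}, and the only proof known to us is the original
one \cite[Sections 5 and 6]{Pir}. It first establishes Van den Bergh duality
between the Hochschild homology and cohomology of $\cO(X)$, using the
fundamental local isomorphism of coherent duality and two duality theorems from
\cite{Pir_Nova}. This yields the top $\Ext$ group for Banach modules. The result
is then transferred to $\cO(Y)$ through an inverse limit of Banach modules,
with the help of D.~Vogt's theorem on bounded operators \cite{Vogt}.

Our aim is to replace all of this by two observations. First, let
$Y\subset\CC^N$ be hyperconvex. Then every continuous operator
$T\colon\cO(Y)\to\cO(\CC^N)$ has a trace,
\[
\tr T=\sum_{\alpha\in\Z_+^N}
\bigl(\text{the coefficient of $z^\alpha$ in $T(z^\alpha|_Y)$}\bigr).
\]
The trace vanishes on commutators with the coordinates, and these commutators
span the top-degree coboundaries of the Koszul complex. Hence
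$\hd_{\cO(\CC^N)}\cO(Y)=N$. Second, the case of $\CC^N$ already gives the
lower bound in general. Indeed, if $X\subset\CC^N$ is of Liouville type, then
the change of rings inequality and \eqref{B} give
\[
N=\hd_{\cO(\CC^N)}\cO(Y)\le\hd_{\cO(X)}\cO(Y)+(N-\dim X).
\]
These two steps are carried out in Sections~\ref{sect:trace}
and~\ref{sect:hyper}.

Formulas \eqref{A} and \eqref{B} are proved in Sections~\ref{sect:weak}
and~\ref{sect:Liouv}, so that no result of \cite{Pir} is assumed. There we keep
the strategy of \cite{Pir}, which is to split a finite resolution coming from
O.~Forster's work \cite{For}. The one change is in the lower bound, which we
read off at a single point instead of computing
$\Tor^{\cO(X)}_*(\cO(Y),\cO(Y))$. The Hochschild--Kostant--Rosenberg and Van den
Bergh isomorphisms obtained along the way in \cite{Pir} are neither used nor
recovered.

Besides the standard facts recalled in Section~\ref{sect:prelim}, we quote two
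textbook results: the Vogt--Wagner splitting theorem and H\"ormander's $L^2$
estimate. The original proof also quotes results of V.~P.~Zakharyuta, D.~Vogt,
and A.~Aytuna on the properties $(DN)$ and $(\overline\Omega)$ of spaces of
holomorphic functions. We include short proofs of what we need from them
(Lemmas~\ref{lemma:DN} and~\ref{lemma:decomp}), and the $L^2$ estimate serves
only this purpose. The idea that $(\overline\Omega)$ forces the top $\Ext$
group to be nonzero is Pirkovskii's. Our trace is an explicit substitute for
his computation of that group, and the estimate showing that it converges uses
the mechanism behind Vogt's theorem \cite{Vogt}.

\section{Preliminaries}
\label{sect:prelim}

All manifolds are connected, and all algebras are commutative unital Fr\'echet
algebras over $\CC$. Modules are unital Fr\'echet modules, and their morphisms
are continuous. We write $\cL(E,F)$ for the space of continuous linear maps,
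$\Ptens$ for the completed projective tensor product, and $\|f\|_K$ for
$\sup_K|f|$.

Let $A$ be an algebra. A complex of $A$-modules is \emph{admissible} if it has
a continuous $\CC$-linear contracting homotopy. A module is \emph{projective}
if it is a direct summand of a \emph{free} module $A\Ptens E$, where $E$ is a
Fr\'echet space. A module $F$ is \emph{flat} if $(-)\Ptens_A F$ turns admissible
complexes into exact ones. Projective modules are flat. A \emph{resolution} of
$M$ is an admissible complex $0\lar M\lar P_0\lar P_1\lar\cdots$. The least
length of a projective resolution of $M$ is $\hd_A M$, and the least length of
a flat one is $\wdh_A M$. Thus $\wdh_A M\le\hd_A M$. Projective resolutions
compute $\Ext_A$, flat resolutions compute $\Tor^A$, and admissible short exact
sequences give long exact sequences. We use the following general facts.

\begin{enumerate}
\item[(H1)] We have $\hd_A M\le k$ if and only if $\Ext^i_A(M,V)=0$ for all
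$i>k$ and all modules $V$ \cite{Hel}.
\item[(H2)] For every module $M$ we have $\hd_A M\le\hd_{A\Ptens A}A$
\cite{Hel}.
\item[(H3)] We have $\wdh_A M\le k$ if and only if, for all modules $V$, the
space $\Tor_{k+1}^A(V,M)$ is zero and $\Tor_k^A(V,M)$ is Hausdorff
\cite{Pir_weak}.
\item[(H4)] Let $0\lar M\lar P_\bullet$ be an exact, not necessarily
admissible, complex in which all $P_i$ are flat and nuclear. Then
$\Tor_i^A(V,M)$ is topologically isomorphic to $H_i(V\Ptens_A P_\bullet)$ for
every module $V$; see \cite{T1} or \cite[3.1.13]{EP}. (The isomorphism is
topological because, by the open mapping theorem, continuous
quasi-isomorphisms of Fr\'echet complexes induce open maps on homology.)
\end{enumerate}

From complex analysis we freely use Cartan's Theorem B, the embedding theorem
for Stein manifolds, and basic properties of plurisubharmonic functions. For a
complex manifold $X$, the algebra $\cO(X)$ is nuclear, and
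$\cO(X)\Ptens\cO(X')\cong\cO(X\times X')$.

\section{A finite resolution and weak dimension}
\label{sect:weak}

The construction in the next lemma goes back to Forster \cite{For}.

\begin{lemma}
\label{lemma:res}
Let $Y$ be a closed submanifold of codimension $m$ in a Stein manifold $X$.
There is an exact sequence of $\cO_X$-modules
$0\lar\cO_Y\lar\cP_0\lar\cdots\lar\cP_m\lar0$ in which each $\cP_i$ is a direct
summand of some $\cO_X^{r_i}$ with $r_i$ finite.
\end{lemma}

\begin{proof}
For a coherent sheaf $\cF$ and $x\in X$, put
$b_p(\cF,x)=\dim\Tor_p^{\cO_{X,x}}(\CC,\cF_x)$, where $\Tor$ is purely
algebraic. Then $b_0(\cF,x)$ is the least number of generators of $\cF_x$, and
$\cF_x$ is free if $b_1(\cF,x)=0$. The Koszul complex of $m$ local coordinates
defining $Y$ shows that
\begin{equation}
\label{betti}
b_p(\cO_Y,x)=\binom mp\quad(x\in Y),\qquad b_p(\cO_Y,x)=0\quad(x\notin Y).
\end{equation}

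If $b_0(\cF,x)\le r$ for all $x$, then finitely many global sections generate
$\cF$. Indeed, the set $Z$ on which a given finite family of sections fails to
generate $\cF$ is analytic. Pick a point in each irreducible component of $Z$.
These points form a closed discrete set, so Theorem~B and Nakayama's lemma
provide $r$ sections generating $\cF$ at all of them. Adding these sections to
the family lowers $\dim Z$. After at most $\dim X+1$ steps, $Z$ is empty.

Starting from $\cF_0=\cO_Y$, we can therefore construct exact sequences
\begin{equation}
\label{syz}
0\lar\cF_i\lar\cO_X^{r_i}\lar\cF_{i+1}\lar0\qquad(i\ge0).
\end{equation}
The induction continues because the relations
\[
b_0(\cF_{i+1},x)\le r_i+b_1(\cF_i,x),\qquad
b_p(\cF_{i+1},x)=b_{p+1}(\cF_i,x)\quad(p\ge1)
\]
keep each $b_p$ bounded on $X$. Since $b_1(\cF_m,x)=b_{m+1}(\cO_Y,x)=0$, the
sheaf $\cF_m$ is locally free. As $H^1(X,\cHom(\cF_m,\cF_{m+1}))=0$, sequence
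\eqref{syz} splits for $i=m$. Take $\cP_i=\cO_X^{r_i}$ for $i<m$, and
$\cP_m=\cF_m$.
\end{proof}

By Theorem B, passing to global sections gives an exact sequence
\begin{equation}
\label{res}
0\lar\cO(Y)\lar P_0\lar\cdots\lar P_m\lar0.
\end{equation}
Each $P_i$ is the image of an idempotent matrix acting on $\cO(X)^{r_i}$, so it
is a nuclear projective Fr\'echet module. The arrows are given by matrices of
holomorphic functions and hence are continuous.

\begin{theorem}
\label{thm:A}
For every closed submanifold $Y$ of a Stein manifold $X$, we have
$\wdh_{\cO(X)}\cO(Y)=\codim_X Y$.
\end{theorem}

\begin{proof}
Put $A=\cO(X)$ and $m=\codim_X Y$. By (H4), the complex $V\Ptens_A P_\bullet$
computes $\Tor^A_*(V,\cO(Y))$. Its homology is zero in degree $m+1$ and is a
closed subspace of $V\Ptens_A P_m$ in degree $m$. So $\wdh_A\cO(Y)\le m$ by
(H3).

Now let $V=\CC$, with $A$ acting by evaluation at a point $y\in Y$. Then
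$V\Ptens_A P_\bullet=\CC\otimes_{\cO_{X,y}}\cP_{\bullet,y}$, since both
complexes are obtained by evaluating all the matrices at $y$. By \eqref{betti},
the $m$th homology is nonzero. So $\wdh_A\cO(Y)\ge m$.
\end{proof}

\section{Manifolds of Liouville type and projective dimension}
\label{sect:Liouv}

A complex manifold is of \emph{Liouville type} if it carries no nonconstant
plurisubharmonic function that is bounded above.

Let $E$ be a Fr\'echet space with an increasing fundamental sequence of
seminorms $\|\cdot\|_k$, and let $\|\cdot\|_k^*$ be the dual gauges on $E^*$.
Vogt's conditions are
\begin{align*}
(DN)\quad&\exists p\ \forall k\ \exists l,C:&
\|\cdot\|_k^2&\le C\|\cdot\|_p\|\cdot\|_l,\\
(\Omega)\quad&\forall p\ \exists q\ \forall k\ \exists C,\ \theta\in(0,1):&
\|\cdot\|_q^*&\le C(\|\cdot\|_p^*)^{1-\theta}(\|\cdot\|_k^*)^{\theta}.
\end{align*}
Both pass to finite products, $(DN)$ passes to closed subspaces, and $(\Omega)$
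passes to quotients. The power series space $\cO(\CC^N)$ has $(\Omega)$; see
\cite[\S29]{MV} for all this. By the embedding theorem and Theorem~B, $\cO(X)$
has $(\Omega)$ for every Stein manifold $X$. The \emph{Vogt--Wagner theorem}
(\cite{VW}, \cite[30.1]{MV}) says that a short exact sequence of nuclear
Fr\'echet spaces splits if the subspace has $(\Omega)$ and the quotient has
$(DN)$.

The following fact is due to Zakharyuta \cite{Zah} and, independently, to Vogt
and Aytuna; see \cite{AS} for references.

\begin{lemma}
\label{lemma:DN}
If $X$ is of Liouville type, then $\cO(X)$ has $(DN)$.
\end{lemma}

\begin{proof}
Exhaust $X$ by compact sets $K_0,K_1,\dots$, each in the interior of the next,
where $K_0$ has nonempty interior. If $(DN)$ fails, then for some $k$ and every
$l$ there is $f_l\in\cO(X)$ with
$1=\|f_l\|_{K_0}\le\|f_l\|_{K_l}<\|f_l\|_{K_k}^2$. The plurisubharmonic
functions $u_l=\log|f_l|/\log\|f_l\|_{K_k}$ satisfy
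\[
u_l\le2\ \text{ on }K_l,\qquad u_l\le0\ \text{ on }K_0,\qquad
\max_{K_k}u_l=1.
\]
The upper semicontinuous regularization of $\limsup u_l$ is plurisubharmonic
(or identically $-\infty$) and is at most $2$, so it is constant. It is at most
$0$ in the interior of $K_0$, hence everywhere. By Hartogs' lemma, $u_l\le1/2$
on $K_k$ for large $l$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:B}
If a Stein manifold $X$ and its closed submanifold $Y$ are both of Liouville
type, then $\hd_{\cO(X)}\cO(Y)=\codim_X Y$.
\end{theorem}

\begin{proof}
Cut \eqref{res} into short exact sequences
$0\lar Z_i\lar P_i\lar Z_{i+1}\lar0$. The space $Z_i$ has $(DN)$, because it is
either $\cO(Y)$ or a closed subspace of $P_{i-1}$. The space $Z_{i+1}$ has
$(\Omega)$, because it is either zero or a quotient of $P_{i+1}$. By the
Vogt--Wagner theorem, \eqref{res} is admissible. This gives the upper bound,
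and Theorem~\ref{thm:A} gives the lower bound.
\end{proof}

\begin{corollary}
\label{cor:upper}
If $X$ is a Stein manifold of Liouville type, then $\hd_{\cO(X)}M\le\dim X$ for
every $\cO(X)$-module $M$.
\end{corollary}

\begin{proof}
A plurisubharmonic function on $X\times X$ that is bounded above is constant in
each variable, so $X\times X$ is of Liouville type. Apply Theorem~\ref{thm:B}
to the diagonal of $X\times X$, and use (H2).
\end{proof}

\section{A trace on $\cL(\cO(Y),\cO(\CC^N))$}
\label{sect:trace}

A complex manifold $Y$ is \emph{hyperconvex} if it carries a plurisubharmonic
function $\rho\colon Y\to[-\infty,0)$ whose sublevel sets $\{\rho\le c\}$,
$c<0$, are relatively compact. No continuity of $\rho$ is assumed.

We need H\"ormander's estimate \cite{Hor} in the following form. \emph{Every
Stein manifold $Y$ has a Hermitian metric and a smooth positive measure $\mu$
such that, for each bounded plurisubharmonic function $\varphi$ and each
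smooth, compactly supported, $\dbar$-closed $(0,1)$-form $v$, the equation
$\dbar u=v$ has a solution with}
\begin{equation}
\label{L2}
\int_Y|u|^2e^{-\varphi}\,d\mu\le\int_Y|v|^2e^{-\varphi}\,d\mu.
\end{equation}
This is the $L^2$ existence theorem for line bundles with singular metrics
\cite[Chapter~5]{Dem}, applied to the anticanonical bundle. One gives that
bundle a smooth metric of positive curvature, takes the curvature as the
K\"ahler form, and multiplies the bundle metric by $e^{-\varphi}$.

The next lemma is a version of property $(\overline\Omega)$ for $\cO(Y)$, which
is due to Zakharyuta \cite{Zah} and Aytuna \cite{Ayt1}. We follow Aytuna's
argument (see \cite[Theorem~1]{Ayt2}), with a cutoff function in place of a
Cousin problem.

\begin{lemma}
\label{lemma:decomp}
Let $Y$ be a hyperconvex Stein manifold, and let $K\subset Y$ be compact.
There are a compact set $L\subset Y$, a bounded set $S\subset\cO(Y)$, and a
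constant $C$ such that, for every $s\ge1$, every $f\in\cO(Y)$ with
$\|f\|_L\le1$ can be written as
\[
f=sg+h,\qquad g\in S,\quad h\in\cO(Y),\quad\|h\|_K\le C/s.
\]
\end{lemma}

\begin{proof}
Let $U$ be a relatively compact open neighborhood of $K$. By upper
semicontinuity, $\sup_U\rho<0$. Replacing $\rho$ by $\max(a\rho,-2)$ with $a$
large, we may assume that $-2\le\rho<0$, that $\rho=-2$ on $U$, and that
$\{\rho\le-1\}$ is relatively compact. Choose a smooth compactly supported
function $\chi\colon Y\to[0,1]$ equal to $1$ near $\{\rho\le-1\}$. Put
$L=\supp\chi$ and $c=\|\dbar\chi\|_{L^2(Y,\mu)}$.

Given $f$ and $s$, apply \eqref{L2} with $v=\dbar(\chi f)=f\,\dbar\chi$ and
$\varphi=2\rho\log s$. The weight $e^{-\varphi}=s^{-2\rho}$ is at most $s^2$
wherever $v\ne0$, so the right-hand side of \eqref{L2} is at most $c^2s^2$. The
weight is at least $1$ on $Y$ and equals $s^4$ on $U$. Hence
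\[
\|u\|_{L^2(Y,\mu)}\le cs,\qquad\|u\|_{L^2(U,\mu)}\le c/s.
\]
The function $g=(\chi f-u)/s$ is holomorphic and belongs to
\[
S=\{g\in\cO(Y):\|g\|_{L^2(Y,\mu)}\le\mu(L)^{1/2}+c\}.
\]
The holomorphic function $h=f-sg$ equals $u$ on $U$. By the mean value
inequality, $S$ is bounded in $\cO(Y)$, and $\|h\|_K\le C/s$ with $C$
independent of $f$ and $s$.
\end{proof}

For the rest of the paper, let $B=\cO(\CC^N)$ with $N\ge1$. If $M$ is a
$B$-module and $T\in\cL(M,B)$, we write
\[
Tf=\sum_{\alpha\in\Z_+^N}t_\alpha(f)z^\alpha,\qquad
[z_j,T]f=z_jTf-T(z_jf)\qquad(f\in M).
\]

\begin{prop}
\label{prop:trace}
Let $Y$ be a closed hyperconvex submanifold of $\CC^N$. For each
$T\in\cL(\cO(Y),B)$, the series
\[
\tr T=\sum_{\alpha\in\Z_+^N}t_\alpha(z^\alpha|_Y)
\]
converges absolutely. The linear functional $\tr$ is nonzero, and
$\tr[z_j,T]=0$ for all $j$ and $T$.
\end{prop}

\begin{proof}
The continuity of $T$ and Cauchy's inequalities on the unit polydisc give a
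compact set $K\subset Y$ and a constant $C_1$ such that
\[
|t_\alpha(h)|\le C_1\|h\|_K\qquad(h\in\cO(Y),\ \alpha\in\Z_+^N).
\]
Take $L$, $S$, $C$ from Lemma~\ref{lemma:decomp}, and choose $r\ge1$ with
$\|z_j\|_L\le r$ for all $j$. Since $T(S)$ is bounded in $B$, Cauchy's
inequalities on the polydisc of radius $4r^2$ give
\[
|t_\alpha(g)|\le C_2(4r^2)^{-|\alpha|}\qquad(g\in S,\ \alpha\in\Z_+^N).
\]
Decomposing $f=r^{-|\alpha|}z^\alpha|_Y$ with $s=(2r)^{|\alpha|}$, we get
\[
|t_\alpha(z^\alpha|_Y)|
\le r^{|\alpha|}\bigl(sC_2(4r^2)^{-|\alpha|}+C_1C/s\bigr)
=(C_2+C_1C)\,2^{-|\alpha|}.
\]
So the series converges absolutely.

The operators $f\mapsto z_jTf$ and $f\mapsto T(z_jf)$ both have trace
$\sum_\alpha t_\alpha(z_jz^\alpha|_Y)$, as one sees for the first of them by
shifting the $j$th index. Thus $\tr[z_j,T]=0$. Finally, for any $y\in Y$, the
operator sending $f$ to the constant function $f(y)$ has trace $1$.
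\end{proof}

The link with homological dimension is J.~L.~Taylor's Koszul resolution
\cite{T2}.

\begin{lemma}
\label{lemma:Koszul}
Every $B$-module $M$ satisfies $\hd_B M\le N$ and
\[
\Ext^N_B(M,B)\cong\cL(M,B)\Big/\sum_{j=1}^N[z_j,\cL(M,B)].
\]
\end{lemma}

\begin{proof}
The sequence $0\lar\CC\lar\cO(\CC)\xleftarrow{\zeta}\cO(\CC)\lar0$, given by
evaluation at $0$ and multiplication by the coordinate $\zeta$, is admissible.
Tensor $N$ copies of this resolution of $\CC$ with each other and with
$\cO(\CC^N_w)$, and substitute $\zeta=z-w$. The result is the Koszul complex of
the functions $z_j-w_j$ on $\cO(\CC^N_z\times\CC^N_w)=B\Ptens B$, augmented by
restriction to the diagonal. By construction, it has a continuous contracting
homotopy that is linear over the second factor $B$. We may thus apply
$(-)\Ptens_B M$. It follows that the Koszul complex of the operators
$z_j\otimes1-1\otimes z_j$ on $B\Ptens M$ is a free resolution of $M$ of length
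$N$.

Morphisms $B\Ptens M\to B$ correspond to elements of $\cL(M,B)$ by restriction
to $1\otimes M$. Under this identification, the last coboundary map is
$(T_1,\dots,T_N)\mapsto\sum_j\pm[z_j,T_j]$.
\end{proof}

\begin{corollary}
\label{cor:CN}
If $Y$ is a closed hyperconvex submanifold of $\CC^N$, then $\hd_B\cO(Y)=N$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:Koszul}, the dimension is at most $N$, and the trace of
Proposition~\ref{prop:trace} induces a nonzero functional on
$\Ext^N_B(\cO(Y),B)$.
\end{proof}

\begin{example}
Without hyperconvexity the trace need not exist. For $Y=\CC$ and $N=1$, put
$Tf=(f(0)-f)/z$. Then $[z,T]f=f(0)$, so the operator that should have trace $1$
is a commutator.
\end{example}

\section{Change of rings and hyperconvex submanifolds}
\label{sect:hyper}

The general change of rings inequality \cite[4.3.1]{Weibel} holds for Fr\'echet
modules, with the usual proof.

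\begin{lemma}
\label{lemma:change}
Let $B\to A$ be a continuous unital homomorphism of Fr\'echet algebras. Then
every $A$-module $M$ satisfies
\[
\hd_B M\le\hd_A M+\hd_B A.
\]
\end{lemma}

\begin{proof}
We may assume that $k=\hd_A M$ and $d=\hd_B A$ are finite, and we use induction
on $k$. For a Fr\'echet space $E$, the functor $(-)\Ptens E$ takes a projective
resolution of $A$ over $B$ to a projective resolution of $A\Ptens E$ over $B$.
So $\hd_B(A\Ptens E)\le d$. By (H1), this bound passes to direct summands,
which settles the case $k=0$.

For $k>0$, there is an admissible sequence $0\lar M\lar P\lar M'\lar0$ of
$A$-modules with $P$ projective and $\hd_A M'\le k-1$. For every $B$-module
$V$, the outer terms of the exact sequence
\[
\Ext_B^{i-1}(M',V)\to\Ext_B^i(M,V)\to\Ext_B^i(P,V)
\]
vanish when $i>k+d$, by the induction hypothesis. Now apply (H1).
\end{proof}

\begin{theorem}
\label{thm:C}
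If $Y$ is a closed hyperconvex submanifold of a Stein manifold $X$ of Liouville
type, then $\hd_{\cO(X)}\cO(Y)=\dim X$.
\end{theorem}

\begin{proof}
Put $A=\cO(X)$ and $n=\dim X$, and embed $X$ in some $\CC^N$ as a closed
submanifold. Both $X$ and $\CC^N$ are of Liouville type, so $\hd_B A=N-n$ by
Theorem~\ref{thm:B}. Corollary~\ref{cor:CN} and Lemma~\ref{lemma:change},
applied to the restriction map $B\to A$, give
\[
N=\hd_B\cO(Y)\le\hd_A\cO(Y)+N-n.
\]
Thus $\hd_A\cO(Y)\ge n$. The reverse inequality is Corollary~\ref{cor:upper}.
\end{proof}

\end{document}
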